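\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On regular foliations on rationally connected complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
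Touzet conjectured that a regular foliation on a rationally connected projective
manifold is algebraically integrable. We show that this fails for compact complex
manifolds, in every rank and every codimension at least two, even when the manifold
is simply connected and has globally generated anti-canonical bundle. Moreover, every
singular foliation on a rationally connected projective manifold lifts to a regular
foliation on a simply connected, rationally connected compact complex manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positivity places strong restrictions on foliations without singularities. Druel
proved in \cite{druel_nef} that the anti-canonical bundle of a regular foliation of
positive rank and codimension on a projective manifold is never nef and big, and that
when it is nef, it is numerically carried by the algebraic part of the foliation.
Ou \cite{ou} later obtained a structure theorem for foliations with nef anti-canonical
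bundle. When the positivity is put on the ambient manifold instead, the main open
problem is the following (see \cite[Conjecture 1.1]{druel_fano}).

\begin{conj}[Touzet]\label{conj}
Every regular foliation on a rationally connected complex projective manifold is
algebraically integrable.
\end{conj}

This is known for surfaces \cite{brunella}, for rational homogeneous spaces
\cite{ghys,lbp}, for weak Fano manifolds \cite{druel_fano}, and for codimension one
foliations on threefolds with nef anti-canonical bundle \cite{figueredo}. In
codimension one, the weak Fano case has been extended to foliations whose singular set
has codimension at least three \cite{dppt}.

The conjecture makes sense for any compact complex manifold, and it is natural to ask
how much of it is due to rational curves alone. The twistor space of a flat real
$4$-torus is rationally connected and has regular foliations with non-compact leaves.
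But its fundamental group is $\bZ^4$, and this is the usual source of such leaves,
whereas rationally connected projective manifolds are simply connected. Our first
result removes the fundamental group while keeping the anti-canonical bundle nef.

\begin{thm}\label{thm:main}
For every integer $N\geqslant 1$ there is a compact complex manifold $M$ of dimension
$2N+1$ with the following properties.
\begin{enumerate}
\item $M$ is simply connected.
\item Any two general points of $M$ lie on a smooth rational curve on which $T_M$ is
ample.
\item $-K_M$ is globally generated.
\item The group $\bC^{2N-1}$ acts holomorphically and locally freely on $M$, and a very
general point has trivial stabilizer.
\end{enumerate}
\end{thm}

For $N=1$ this is a simply connected, rationally connected threefold with a nowhere
vanishing holomorphic vector field. The dimension cannot be lowered: rationally
connected compact complex surfaces are rational, and \cite{brunella} applies to them.

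\begin{cor}\label{cor:main}
Let $r\geqslant 1$ and $q\geqslant 2$. There is a simply connected, rationally
connected compact complex manifold with globally generated anti-canonical bundle that
carries a regular foliation of rank $r$ and codimension $q$ whose very general leaf is
not compact.
\end{cor}

The failure is not confined to flows. On manifolds of this kind, regular foliations are
at least as complicated as arbitrary algebraic foliations.

\begin{thm}\label{thm:lift}
Let $Y$ be a rationally connected projective manifold of dimension $n$, and let $\sG$ be
a foliation of rank $r\geqslant 1$ on $Y$, with arbitrary singularities. Let
$U\subset Y$ be a non-empty affine open set on which $\sG$ is regular, and let $M$ be as
in Theorem \ref{thm:main} with $2N-1\geqslant n+r$.
\begin{enumerate}
\item There are a smooth projective compactification $Z$ of $U$ dominating $Y$, and a
regular foliation $\sF$ of rank $r$ on the simply connected, rationally connected
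manifold $Z\times M$, such that $U\times M$ is a union of leaves and the projection maps
each of these leaves biholomorphically onto a leaf of $\sG_{|U}$.
\item If $r=1$, then $\sG$ lifts to a regular foliation on $Y\times M$ itself.
\end{enumerate}
\end{thm}

Thus, for each $n$, a single simply connected, rationally connected manifold
$\bP^n\times M$ with globally generated anti-canonical bundle carries regular lifts of
all foliations by curves on $\bP^n$.

On a projective manifold, a regular foliation of positive rank and codimension with
$-K_\sF$ nef and abundant and $\kappa(-K_\sF)=\textup{rank}\,\sF$ is algebraically
integrable \cite[Theorem 1.5]{druel_nef}. This also fails on $M$.

\begin{prop}\label{prop:nef}
The manifold $M$ of Theorem \ref{thm:main} carries a regular foliation $\sF$ of rank one
such that $-K_\sF$ is the pull-back of $\sO_{\bP^1}(1)$ under a surjective holomorphic
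map $M\to\bP^1$, and whose very general leaf is isomorphic to $\bC$.
\end{prop}

These results do not settle Conjecture \ref{conj}. Our manifolds are not bimeromorphic
to K\"ahler manifolds, and the construction cannot be made projective (Remark
\ref{rem:kahler}). They show that the conjecture, even for nef anti-canonical bundle, is
not a consequence of simple connectedness and the existence of very free rational curves.

Several ingredients are classical. Twistor families of tori and their pull-backs to
curves go back to Blanchard \cite{blanchard}, Atiyah \cite{atiyah} and Sommese
\cite{sommese}; see also \cite{lebrun}. Our quotient is modelled on Schoen's fiber
products of rational elliptic surfaces with disjoint sets of critical values
\cite{schoen}, with pairs of elliptic curves replaced by twistor tori. The lifts in
Theorem \ref{thm:lift} are relatives of the turbulent foliations of Ghys \cite{ghys} and
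of their generalizations by Lo Bianco and Pereira \cite{lbp} and by Biswas and
Dumitrescu \cite{bd}.

Section 2 fixes terminology. The manifold $M$ is constructed in Section 3. Its vector
fields are studied in Section 4, and its rational curves and fundamental group in
Section 5. Section 6 contains the lemma used to lift singular foliations. The results
above are proved in Section 7.

\section{Recollection: Foliations}

All manifolds are complex and connected. A property holds at a \emph{general}
(resp.\ \emph{very general}) point if it holds outside a proper closed analytic subset
(resp.\ a countable union of such subsets).

\begin{defn}
A \emph{foliation} on a manifold $X$ is a saturated coherent subsheaf $\sF\subset T_X$
that is closed under the Lie bracket. It is \emph{regular} if it is a subbundle. We write
$-K_\sF$ for $\det\sF$. A foliation on $Y\times M$ is a \emph{lift} of a foliation $\sG$
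on $Y$ if, at a general point, the projection maps its tangent space isomorphically onto
that of $\sG$.
\end{defn}

\begin{defn}
A compact manifold $X$ is \emph{rationally connected} if for a general pair
$(x,x')\in X\times X$ there is a holomorphic map $\bP^1\to X$ whose image contains $x$
and $x'$.
\end{defn}

Products of rationally connected manifolds are rationally connected. A regular foliation
on a projective manifold is algebraically integrable exactly when its leaves are compact,
so compactness of the leaves is the relevant property in the analytic setting.

\section{Twistor families of tori and their quotients}

\begin{say}[The curve $C$]\label{curve}
Fix $N\geqslant 1$. Choose quadratic forms $q_1,\ldots,q_{2N},Q\in\bC[t_0,t_1]$ such that
$t_0t_1Q\prod_i q_i$ has no repeated factor, and set
$$C:=\{s_i^2=q_i(t_0,t_1)\ \text{for }1\leqslant i\leqslant 2N\}\subset\bP^{2N+1},$$
where the coordinates are $[t_0:t_1:s_1:\cdots:s_{2N}]$. At each point of $C$ we have
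$(t_0,t_1)\neq 0$, and at most one $s_i$ vanishes. Hence $C$ is a smooth connected
complete intersection curve, and $K_C\cong\sO_C(2N-2)$.

Let $\sigma_i$ be the involution that changes the sign of $s_i$, and let
$G\cong(\bZ/2)^{2N}$ be the group generated by the $\sigma_i$. The quotient map is
$\pi=[t_0:t_1]\colon C\to\bP^1$. The stabilizer of a point $c$ is
$\langle\sigma_i\rangle$ if $s_i(c)=0$, and is trivial if no $s_i$ vanishes at $c$. We
write $B\subset\bP^1$ for the complement of the roots of $\prod_i q_i$.
\end{say}

\begin{say}[The family $W$]\label{family}
Let $V$ be the total space of $\sO_C(2)^{\oplus 2N}$, with fiber coordinates
$z_1,\ldots,z_{2N}$. For $w\in\bC^{2N}$ define a holomorphic section $z(w)$ of $V$ by
\begin{equation}\label{eq:twistor}
z_{2j-1}=Q\,w_{2j-1}+b_j\,\overline{w}_{2j},\qquad
z_{2j}=Q\,w_{2j}-b_j\,\overline{w}_{2j-1},
\end{equation}
where $b_j:=s_{2j-1}s_{2j}$ and $1\leqslant j\leqslant N$. In a local frame of
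$\sO_C(2)$ we have
$$\overline{Q}z_{2j-1}-b_j\overline{z}_{2j}=(|Q|^2+|b_j|^2)w_{2j-1},\qquad
\overline{Q}z_{2j}+b_j\overline{z}_{2j-1}=(|Q|^2+|b_j|^2)w_{2j}.$$
Since $Q$ and $b_j$ have no common zero, $(c,w)\mapsto z(w)(c)$ is a diffeomorphism
$C\times\bC^{2N}\to V$ that is $\mathbb{R}$-linear on the fibers.

The lattice $\Lambda:=\bZ[\sqrt{-1}]^{2N}$ therefore acts freely and properly on $V$, by
translation by the holomorphic sections $z(\lambda)$. The quotient $W:=V/\Lambda$ is a
compact complex manifold, diffeomorphic to $C\times(\bC^{2N}/\Lambda)$. The map $W\to C$
is a holomorphic submersion whose fibers are the complex tori $W_c=V_c/\Lambda_c$, where
$\Lambda_c:=\{z(\lambda)(c)\mid\lambda\in\Lambda\}$.
\end{say}

\begin{say}[The manifold $M$]\label{manifold}
Let $\sigma_i$ act on $V$ by changing the signs of $s_i$ and $z_i$. By
\eqref{eq:twistor}, in the coordinates $(c,w)$ it acts on $C$ as before and changes the
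sign of $w_i$. In particular $\Lambda$ is preserved, and $G$ acts holomorphically on $W$.

By \ref{curve}, the only non-trivial elements of $G$ with fixed points on $W$ are the
$\sigma_i$, and their fixed loci are pairwise disjoint. The fixed locus of $\sigma_i$ is
given by $s_i=0$ and $2w_i\in\bZ[\sqrt{-1}]$. It is a complex submanifold of codimension
two, and $\sigma_i$ acts by $-1$ on its normal bundle.

Let $\beta\colon\widetilde W\to W$ be the blow-up of the union of these fixed loci, with
exceptional divisor $E$. Every non-trivial stabilizer on $\widetilde W$ is generated by a
reflection fixing a component of $E$. Thus
$$M:=\widetilde W/G$$
is a compact complex manifold of dimension $2N+1$, and the quotient map
$\rho\colon\widetilde W\to M$ has ramification divisor $E$. Let $f\colon M\to C/G=\bP^1$
be the induced map. If $\pi(c)\in B$, then $f^{-1}(\pi(c))\cong W_c$.
\end{say}

\begin{lemma}\label{lemma:canonical}
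The line bundle $K_M\otimes f^*\sO_{\bP^1}(2N+2)$ is torsion.
\end{lemma}

\begin{proof}
The relative tangent bundle of $W\to C$ is the pull-back of $\sO_C(2)^{\oplus 2N}$. So
$K_W$ is the pull-back of $K_C\otimes\sO_C(-4N)\cong\pi^*\sO_{\bP^1}(-2N-2)$. Since
$$\beta^*K_W+E\sim K_{\widetilde W}\sim\rho^*K_M+E,$$
the line bundle in the statement becomes trivial on $\widetilde W$. Taking norms along
$\rho$ shows that its $|G|$-th power is trivial.
\end{proof}

\section{Vector fields}

\begin{say}\label{action}
Set $L:=H^0(\bP^1,\sO_{\bP^1}(1))^{\oplus 2N}$. To $\ell=(\ell_1,\ldots,\ell_{2N})\in L$
we attach the section
$$v_\ell:=(\ell_1s_1,\ldots,\ell_{2N}s_{2N})$$
of $V$, which is $G$-equivariant. Translation by the $v_\ell$ is a holomorphic action of
the additive group $L$ on $W$ that commutes with $G$. It preserves the center of $\beta$,
so it lifts to $\widetilde W$ and descends to $M$. Let $\xi_\ell\in H^0(M,T_M)$ be the
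infinitesimal generator corresponding to $\ell$.

Over $B$, the vector $\xi_\ell(x)$ depends only on the value of $\ell$ at $f(x)$, and
these vectors span the tangent space of the fiber. By continuity, $L\otimes\sO_M\to T_M$
kills the kernel of the evaluation map $L\otimes\sO_M\to f^*\sO_{\bP^1}(1)^{\oplus 2N}$.
It therefore induces a map
\begin{equation}\label{eq:xi}
\xi\colon f^*\sO_{\bP^1}(1)^{\oplus 2N}\longrightarrow T_M,
\end{equation}
which over $B$ is an isomorphism onto the relative tangent bundle of $f$.
\end{say}

\begin{lemma}\label{lemma:nonvanishing}
If $v_\ell(c)\neq 0$, then $\xi_\ell$ has no zero on $f^{-1}(\pi(c))$.
\end{lemma}

\begin{proof}
Suppose that $\xi_\ell(x)=0$ with $f(x)=\pi(c)$. The connected group $\bC\ell$ fixes $x$,
hence every point of the finite set $\rho^{-1}(x)$. Some point $y$ of this set lies over
$c$. Then $\bC\ell$ fixes $\beta(y)\in W_c$, and so $v_\ell(c)=0$.
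\end{proof}

\begin{prop}\label{prop:free}
For $a=(a_1,\ldots,a_{2N-1})\in\bC^{2N-1}$, define $\ell(a)\in L$ by
$$\ell(a)_k:=a_kt_0-a_{k-1}t_1,\qquad\text{where } a_0=a_{2N}=0.$$
If $a\neq 0$, then $v_{\ell(a)}$ vanishes nowhere on $C$, and $\xi_{\ell(a)}$ vanishes
nowhere on $M$.
\end{prop}

\begin{proof}
We have $\sum_k\ell(a)_ku^k=(t_0-t_1u)\sum_ka_ku^k$ in $\bC[t_0,t_1,u]$. Hence the
$\ell(a)_k$ have no common zero on $\bP^1$, and $v_{\ell(a)}$ has no zero over $B$.

Now suppose that $s_i(c)=0$ and $v_{\ell(a)}(c)=0$. The other $s_k$ do not vanish at $c$,
so $\ell(a)_k$ vanishes at $\pi(c)$ for all $k\neq i$. We have the identity
$$\sum_{k=1}^{2N}t_0^{k-1}t_1^{2N-k}\,\ell(a)_k=0,$$
and $t_0t_1\neq 0$ at $\pi(c)$ by \ref{curve}. So $\ell(a)_i$ vanishes at $\pi(c)$ as
well, a contradiction. The assertion on $\xi_{\ell(a)}$ follows from Lemma
\ref{lemma:nonvanishing}.
\end{proof}

The next observation will show that the orbits do not close up.

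\begin{lemma}\label{lemma:irrational}
Let $\sA\subset V$ be a $G$-invariant holomorphic subbundle. Suppose that $z_i$ vanishes
on $\sA_c$ whenever $s_i(c)=0$. Then $\sA_c\cap\Lambda_c=0$ for all but countably many
$c\in C$.
\end{lemma}

\begin{proof}
It is enough to show that for $\lambda\in\Lambda\setminus\{0\}$, the section $z(\lambda)$
is not a section of $\sA$. Suppose that it is, and choose $i$ with $\lambda_i\neq 0$. Let
$e_i$ be the $i$-th basis vector of $\bC^{2N}$. Since $\sA$ is $G$-invariant,
$$z(\lambda)-z(\sigma_i\lambda)=2z(\lambda_ie_i)$$
is a section of $\sA$. Its $i$-th coordinate is $2\lambda_iQ$, which does not vanish at
the zeros of $s_i$. This contradicts the assumption.
\end{proof}

\section{Rational curves and the fundamental group}

Any $G$-equivariant holomorphic section of $W\to C$ induces a holomorphic section of $f$.
Indeed, its image is not contained in the center of $\beta$, so it lifts uniquely, and
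hence equivariantly, to $\widetilde W$. The resulting map $C\to M$ is $G$-invariant and
factors through $\bP^1$. We apply this to two kinds of sections.

\begin{prop}\label{prop:rc}
Let $x,x'\in f^{-1}(B)$ with $f(x)\neq f(x')$. There is a section
$\gamma\colon\bP^1\to M$ of $f$ through $x$ and $x'$, and $\gamma^*T_M$ is ample.
\end{prop}

\begin{proof}
Lift $x$ and $x'$ to points $z\in V_c$ and $z'\in V_{c'}$. No $s_i$ vanishes at $c$ or
$c'$, and a linear form takes arbitrarily prescribed values at the two distinct points
$\pi(c)$ and $\pi(c')$. So there is $\ell\in L$ with $v_\ell(c)=z$ and $v_\ell(c')=z'$.
The section $\gamma$ induced by $v_\ell$ passes through $x$ and $x'$.

The differential of $\gamma$ and the map \eqref{eq:xi} give a generically surjective map
$\sO_{\bP^1}(2)\oplus\sO_{\bP^1}(1)^{\oplus 2N}\to\gamma^*T_M$. Every line bundle
quotient of $\gamma^*T_M$ therefore has positive degree.
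\end{proof}

\begin{prop}\label{prop:pi1}
The manifold $M$ is simply connected.
\end{prop}

\begin{proof}
The open set $M^\circ:=f^{-1}(B)$ is the complement of a proper analytic subset, so
$\pi_1(M^\circ)\to\pi_1(M)$ is surjective. Let $\chi\colon\pi_1(B)\to G$ be the monodromy
of $\pi$. It is surjective because $C$ is connected. By \ref{family} and \ref{manifold},
$M^\circ$ is diffeomorphic to the quotient of $\widetilde B\times\bC^{2N}$, with
$\widetilde B$ the universal cover of $B$, by the group
$\Lambda\rtimes_\chi\pi_1(B)$ acting through
$$(\mu,\delta)\cdot(b,w)=(\delta b,\ \chi(\delta)w+\mu).$$
This group is thus $\pi_1(M^\circ)$.

Let $\lambda\in\Lambda$. Then $z(\lambda/2)$ defines a $G$-equivariant holomorphic
section of $W\to C$, and hence a section of $f$ defined on all of $\bP^1$. Its
restriction to $B$ lifts to $\widetilde B\times\{\lambda/2\}$, and so corresponds to the
subgroup
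$$\Pi_\lambda:=\big\{\big(\tfrac12(\lambda-\chi(\delta)\lambda),\ \delta\big)\ \big|\
\delta\in\pi_1(B)\big\}.$$
As $\bP^1$ is simply connected, $\Pi_\lambda$ has trivial image in $\pi_1(M)$.

Taking $\lambda=0$ shows that every $(0,\delta)$ has trivial image. Taking $\delta$ with
$\chi(\delta)=\sigma_i$ shows that $(\lambda_ie_i,\delta)$ has trivial image, and then so
does $(\lambda_ie_i,1)$. These elements generate $\pi_1(M^\circ)$.
\end{proof}

\section{Lifting singular foliations}

Let $\sG$ be a foliation of rank $r\geqslant 1$ on a projective manifold $Y$ of dimension
$n$. Denote by $\sG^*_\eta$ the dual of its generic fiber, a vector space of dimension
$r$ over $\bC(Y)$, and by $d\colon\bC(Y)\to\sG^*_\eta$ the differential along the leaves.
All sheaves in this section are subsheaves of the constant sheaves $\bC(Y)$ and
$\sG^*_\eta$. The proof below combines the Nash blow-up of $\sG$ with functions having
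poles of high order.

\begin{lemma}\label{lemma:nash}
Let $U\subset Y$ be a non-empty affine open set on which $\sG$ is regular. There exist a
smooth projective compactification $Z$ of $U$ dominating $Y$, an effective divisor $H$ on
$Z$ with support $Z\setminus U$, and functions $h_1,\ldots,h_{n+r}\in\sO(U)$, such that
$\sQ:=\sum_i\sO_Z\,dh_i$ is locally free of rank $r$ and $d\sO_Z\subset\sQ(-H)$.
\end{lemma}

\begin{proof}
Choose a closed embedding $(x_1,\ldots,x_m)\colon U\to\mathbb{A}^m$. The $dx_j$ generate
the vector bundle $\sG^*_{|U}$, so they define a morphism from $U$ to the Grassmannian of
rank $r$ quotients of $\bC^m$. By Hironaka's theorem, there is a smooth projective
compactification $Z$ of $U$ to which this morphism and the inclusions $U\to Y$ and
$U\to\bP^m$ all extend.

The sheaf $\sH:=\sum_j\sO_Z\,dx_j$ is the pull-back of the universal quotient bundle,
hence is locally free of rank $r$. Let $H$ be the pull-back of the hyperplane at
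infinity, so that $\sO_Z(H)=\sO_Z+\sum_j\sO_Z\,x_j$. Its support is $Z\setminus U$,
because $U$ is closed in $\mathbb{A}^m$.

Let $k\geqslant 1$, and let $P_k$ be the space of polynomials of degree at most $k$ in
the $x_j$. We claim that $dP_k$ generates $\sH((k-1)H)$. The chain rule shows that $dP_k$
consists of sections of this sheaf, and generation is clear on $U$. At a point of
$Z\setminus U$, some $x_j$ generates $\sO_Z(H)$, the functions $x_i/x_j$ are regular, and
$$x_j^{k-1}dx_i=d(x_j^{k-1}x_i)-\frac{k-1}{k}\,\frac{x_i}{x_j}\,d(x_j^k).$$
This proves the claim.

The image $\sJ$ of $\Omega^1_Z$ in $\sG^*_\eta$ is coherent and agrees with $\sH$ on $U$.
Hence $\sJ\subset\sH((k-2)H)$ for $k$ large. Fix such a $k$. A globally generated bundle
of rank $r$ on an $n$-dimensional variety is generated by $n+r$ general members of any
generating space of sections. So for general $h_1,\ldots,h_{n+r}\in P_k$ we have
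$\sQ=\sH((k-1)H)$, and the lemma follows.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be the manifold of \ref{manifold}. Assertions (1) and (2) are Propositions
\ref{prop:pi1} and \ref{prop:rc}. A torsion line bundle on a simply connected manifold is
trivial, so Lemma \ref{lemma:canonical} gives $-K_M\cong f^*\sO_{\bP^1}(2N+2)$. This
proves (3).

Let $\bC^{2N-1}$ act on $M$ through $a\mapsto\ell(a)$. The action is locally free by
Proposition \ref{prop:free}. By the same proposition, the sections $v_{\ell(a)}$ span a
subbundle $\sA\subset V$ of rank $2N-1$. It satisfies the hypotheses of Lemma
\ref{lemma:irrational}, since each $v_\ell$ is equivariant and its $i$-th coordinate is
divisible by $s_i$. If $\pi(c)\in B$, the stabilizer of any point of
$f^{-1}(\pi(c))\cong V_c/\Lambda_c$ is isomorphic to $\sA_c\cap\Lambda_c$. It is
therefore trivial outside countably many fibers of $f$, which proves (4).
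\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $N=1$, and let $\sO_M\subset T_M$ be the subbundle tangent to the action of $\bC$.
On $M\times\bP^{r-1}\times\bP^{q-2}$, the subbundle $\sO_M\boxplus T_{\bP^{r-1}}$ is a
regular foliation of rank $r$ and codimension $q$. Its very general leaf is
$\bC\times\bP^{r-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nef}]
Restrict the map \eqref{eq:xi} to the diagonal copy of $f^*\sO_{\bP^1}(1)$. Let
$c\in C$, and let $\ell=(\ell_0,\ldots,\ell_0)$, where the linear form $\ell_0$ does not
vanish at $\pi(c)$. Then $v_\ell(c)\neq 0$, since at most one $s_i$ vanishes at $c$. By
Lemma \ref{lemma:nonvanishing}, we obtain a line subbundle
$\sF\cong f^*\sO_{\bP^1}(1)$ of $T_M$.

Over $B$, its leaves are the translates of the image in $W_c$ of the line spanned by
$(s_1,\ldots,s_{2N})$. These lines form a subbundle of $V$ to which Lemma
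\ref{lemma:irrational} applies. So the very general leaf is $\bC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Set $g:=n+r$. By Theorem \ref{thm:main}, $M$ carries commuting, pointwise linearly
independent vector fields $\xi_1,\ldots,\xi_g$.

(1) Let $Z$, $H$, $h_1,\ldots,h_g$ and $\sQ$ be given by Lemma \ref{lemma:nash}. The
projective manifold $Z$ is birational to $Y$. It is therefore rationally connected and
simply connected, and so is $Z\times M$.

Dualizing $\Omega^1_Z\to\sQ$ and the surjection $(dh_i)\colon\sO_Z^{\oplus g}\to\sQ$, we
get a map $\sQ^*\to T_Z\oplus\sO_Z^{\oplus g}$ whose second component is injective on
every fiber. Pull it back to $Z\times M$, and embed the trivial summand in $T_M$ by means
of the $\xi_i$. The image is a subbundle $\sF\subset T_{Z\times M}$ of rank $r$.

Over $U$ we have $\sQ^*=\sG$, and $\sF$ is spanned by the vector fields
$\theta+\sum_i\theta(h_i)\xi_i$, where $\theta$ is a local section of $\sG$. Thus the
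automorphism
$$(y,x)\longmapsto\Big(y,\ \exp\big(\textstyle\sum_ih_i(y)\xi_i\big)\cdot x\Big)$$
of $U\times M$ carries $\sG_{|U}\boxplus 0$ onto $\sF$. Hence $\sF$ is closed under the
Lie bracket over $U$, and so everywhere. Moreover, the leaves of $\sF_{|U\times M}$
project biholomorphically onto those of $\sG_{|U}$. Finally, $\sQ^*\to T_Z$ vanishes
along $H$, since $d\sO_Z\subset\sQ(-H)$. So every leaf meeting $H\times M$ lies in a fiber
$\{z\}\times M$, and $U\times M$ is a union of leaves of $\sF$.

(2) The sheaf $\sG$ is reflexive of rank one, hence invertible. Choose an effective
divisor $D$ such that $\sL:=\sG(-D)$ has globally generated dual, and choose sections
$a_1,\ldots,a_{n+1}$ of $\sL^*$ with no common zero. The map
$\theta\mapsto\theta+\sum_ia_i(\theta)\xi_i$ embeds the pull-back of $\sL$ as a line
subbundle of $T_{Y\times M}$. This is a regular foliation that lifts $\sG$.
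\end{proof}

\begin{rem}\label{rem:kahler}
A compact complex manifold with a nowhere vanishing holomorphic vector field has vanishing
Chern numbers \cite{bott}. Hence $\chi(M,\sO_M)=0$. On the other hand, Proposition
\ref{prop:rc} gives $H^0(M,\Omega^p_M)=0$ for all $p>0$. If $M$ were bimeromorphic to a
K\"ahler manifold, Hodge symmetry would force $\chi(M,\sO_M)=1$. The same argument applies
to the products with $M$ considered above.

The construction relies on the ampleness of $V$ on $C$, which supplies both the vector
fields and the rational curves. For a polarized family of abelian varieties, the
corresponding bundle is the dual of a nef bundle.
\end{rem}

Two intermediate cases are left open.

\begin{question}
Let $\sF$ be a regular foliation on a simply connected, rationally connected compact
complex manifold $X$. Are its leaves compact if $\sF$ has codimension one? Are they
compact if $X$ is Moishezon?
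\end{question}

\end{document}
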